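# The Jones polynomial detects the unknot in no proper quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nonzero $F\in\mathbb Z[t^{\pm1}]$ there are infinitely many prime knots whose Jones polynomial is congruent to $1$ modulo $F$. So the Jones polynomial fails to detect the unknot modulo every positive integer, which solves a problem of Eliahou and Fromentin. It also fails at every nonzero algebraic number. We prove the same for the HOMFLYPT polynomial in every quotient of Krull dimension at most one. For each prime $p$ we give an explicit example modulo $p$ with at most $14p+1$ crossings. Finally, the unknot has a knotted $n$-rotant for every $n\ge6$, which answers a question of Anstee, Przytycki and Rolfsen in that range.

## 1. Introduction

Anstee, Przytycki and Rolfsen [APR] introduced rotants in the hope of constructing a nontrivial knot $K$ with Jones polynomial $V_K=1$. They proved that $n$-rotants have equal Jones polynomials for $n\le5$. They then asked whether the unknot has a knotted $n$-rotant [APR, Question 3.5].

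### Previous results

There are nontrivial links with the Jones polynomial of an unlink [Th, EKT]. No nontrivial knot with at most 24 crossings has $V_K=1$ [TS]. The *Jones unknot conjecture* says that no nontrivial knot does. A recent preprint [CC] claims a proof, and nothing below depends on that claim.

Eliahou and Fromentin [EF, Problem 1.1] asked whether, for every $m\ge2$, some nontrivial knot has $V_K\equiv1\pmod m$. They settled $m=2^r$, found examples for $m=3$, and found none for $m=5$ up to 16 crossings. Pagel [Pa] settled $m=3^r$ and singled out $m=6$ as an open case.

Kernels of braid representations offer another route [Bi, It]. The four-strand Burau representation is unfaithful modulo $2$, $3$ and $5$ [CL, GWY], while faithfulness over $\mathbb Z$ has been announced [BBB]. To my knowledge, the modular problem was open for every prime $p\ge7$.

For evaluations, Jabłonowski [Ja] showed that every root of unity $\zeta\neq-1$ satisfies $V_K(\zeta)=1$ for some nontrivial double twist knot $K$. He also proved a density result in $\mathbb C$ for links.

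The question about knotted rotants is recorded as open in [Ma, Question 1.4].

### New results

Normalize the HOMFLYPT polynomial by $P(\text{unknot})=1$ and
$$v^{-1}P(L_+)-vP(L_-)=zP(L_0).$$
For a knot, $P_K$ lies in $\Lambda=\mathbb Z[v^{\pm2},z^2]$, and $V_K(t)=P_K(t,\,t^{1/2}-t^{-1/2})$.

**Theorem A.** *Let $R$ be a finitely generated commutative ring of Krull dimension at most one, and let $\varphi:\Lambda\to R$ be a ring homomorphism. There are infinitely many distinct knots $K$ with $\varphi(P_K)=1$. They can be chosen to be prime ribbon knots with unknotting number one and Alexander polynomial $1$.*

Every proper quotient of $\mathbb Z[t^{\pm1}]$ has dimension at most one. This gives the following.

**Corollary B.** *For every nonzero $F\in\mathbb Z[t^{\pm1}]$, infinitely many prime knots satisfy $V_K\equiv1\pmod F$. In particular:*

1. *For every integer $m\ge2$, infinitely many prime knots satisfy $V_K\equiv1\pmod m$.*
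2. *Given finitely many nonzero algebraic numbers, there are infinitely many prime knots for which $V_K-1$ vanishes at all of them, to at least any prescribed order.*

Theorem A applies equally to each $\mathfrak{sl}_N$ polynomial $P_K(q^N,q-q^{-1})$ modulo any nonzero polynomial. It also applies to the values of $P_K$ at finitely many algebraic points.

For prime moduli there are small explicit examples.

**Theorem C.** *Let $p$ be prime, and put $X_p(s)=1+(1+s+s^2+s^3)^p(s^p-1)$. There is an arborescent knot $K_p$ with at most $14p+1$ crossings such that*
$$V_{K_p}(t)=1+\frac{t^2+t+1}{t+1}\Big(X_p(-t)\,X_p(-t^{-1})-1\Big).$$
*This polynomial is not $1$, and it is congruent to $1$ modulo $p$.*

**Theorem D.** *For every $n\ge6$, the unknot has a knotted $n$-rotant.*

These results do not decide the Jones unknot conjecture: the knots constructed for Theorems A and C have $V_K\ne1$ over $\mathbb Z$. However, Corollary B and Theorem D are best possible unless that conjecture is false. Allowing $F=0$, or a transcendental number in part (2), or $n\le5$, would give a counterexample.

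### Method

We realize the polynomials
$$1+\kappa\sum_{j=1}^n c^{\,j}\,\frac{v^{2a_j}-v^{2b_j}}{v^2-1}$$
as HOMFLYPT polynomials of knots. Here $\kappa,c\in\Lambda$ are fixed and the integers $a_j,b_j$ are arbitrary. The sum has the form $\Phi(a)-\Phi(b)$. There are $n^n$ sequences $a$ with entries in $\{0,\dots,n-1\}$, but in a ring of dimension one $\Phi$ takes only exponentially many values on them. Two values must therefore coincide, as in Siegel's lemma.

The calculations use Conway's linear skein theory [LM]. The effect of twisting the bands of a ribbon knot was exploited by Kanenobu [Ka].

## 2. Two-string skein theory

Put $u=v^2$ and $\delta=(v^{-1}-v)/z$. For $k\in\mathbb Z$, put
$$\{k\}=\frac{u^k-1}{u-1}\in\mathbb Z[u^{\pm1}].$$

Let $\mathbf 1$ be the tangle of two antiparallel vertical strands. In Sections 2 and 3, a *tangle* is an oriented tangle in a ball with the same oriented boundary as $\mathbf 1$. Tangles multiply by stacking. Let $E$ be the cap–cup tangle.

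The skein module over $\mathbb Z[v^{\pm1},z^{\pm1}]$ is free on $\mathbf 1$ and $E$, and $E^2=\delta E$. Write
$$T=f(T)\,\mathbf 1+g(T)\,E,\qquad \varepsilon(T)=f(T)+\delta g(T).$$
Both $f$ and $\varepsilon$ are multiplicative.

Let $T^\flat$ be the closure of $T$ by a cap above and a cup below. Let $\widehat T$ be the closure that joins the top ends to the bottom ends. Then
$$P(T^\flat)=\varepsilon(T),\qquad P(\widehat T)=\delta\,\varepsilon(T)+(1-\delta^2)\,g(T).\tag{1}$$

We need two examples.

**The full twist.** Let $\tau$ be the full twist with two positive crossings. The skein relation gives $\tau=u\mathbf 1+vzE$. Hence
$$g(\tau)=vz,\qquad f(\tau^k)=u^k,\qquad \varepsilon(\tau^k)=1.\tag{2}$$

**An encircling loop.** Let $H$ be $\mathbf 1$ together with a small loop, oriented either way, around both strands. Then $H^\flat$ is a two-component unlink, and $\widehat H$ is a connected sum of a positive and a negative Hopf link. Thus
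$$P(\widehat H)=(v^2\delta+vz)(v^{-2}\delta-v^{-1}z)=\delta^2-(1-\delta^2)z^2 .$$
By (1), $\varepsilon(H)=\delta$ and $g(H)=-z^2$. So
$$\varepsilon(H)=\delta,\qquad f(H)=\delta(1+z^2).\tag{3}$$

Call $T$ *admissible* if $T^\flat$ is the unknot. For admissible $T$ put $h(T)=g(T)/(vz)$. Since $\varepsilon(T)=1$, we have $f(T)=1+(u-1)h(T)$. A cap absorbs twists, so $\tau^kT$ is again admissible. By (2),
$$h(\tau^kT)=\{k\}+u^kh(T).\tag{4}$$

Finally, suppose a band is attached to an oriented link compatibly with the orientation. Surgery along it creates two antiparallel strands. We say the band *carries* $T$ if we perform this surgery and then replace a short stretch of these strands by $T$. A band that carries $E$ leaves the link unchanged up to isotopy.

## 3. A family of knots

Let $Q$ be the square knot, the connected sum of the two trefoils. Its standard ribbon presentation consists of two disjoint disks $\Delta_1,\Delta_2$ and a band $\beta$ from $\partial\Delta_1$ to $\partial\Delta_2$. The band passes exactly once through the interior of each disk.

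The two trefoils have polynomials $u^{\pm1}(2+z^2-u^{\pm1})$, so
$$P_Q-1=z^2(2+z^2)(1-\delta^2).\tag{5}$$

Let $A_i$ be a thin collar of $\partial\Delta_i$ in $\Delta_i$ that misses the ribbon singularity. Its oriented boundary consists of $\partial\Delta_i$ and an inner circle $U_i$. Let $\alpha_i\subset A_i$ be a short band joining these two circles, away from the foot of $\beta$.

For tangles $T_1,T_2$ and $k\in\mathbb Z$, define the link $L_k(T_1,T_2)$ as follows. Start with $\partial A_1\cup\partial A_2$, and let the bands $\alpha_1,\alpha_2,\beta$ carry $T_1,T_2,\tau^k$ respectively.

Define two elements of $\Lambda$:
$$c=u^{-1}(u-1)^2(1+z^2)^2(2+z^2),\qquad \kappa=uz^2-(u-1)^2 .$$
Equivalently, $c=\delta^2z^2(1+z^2)^2(2+z^2)$ and $\kappa=v^2z^2(1-\delta^2)$.

**Lemma 3.1.**

(a) *$L_k(T_1,T_2)$ is a band sum of the split union of $T_1^\flat$ and $T_2^\flat$.*

(b) *$L_k(\mathbf 1,T)$ and $L_k(T,\mathbf 1)$ are both isotopic to $T^\flat$.*

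(c) $P\big(L_k(T_1,T_2)\big)=\varepsilon(T_1)\,\varepsilon(T_2)+(1-\delta^2)\,c\,u^k\,g(T_1)\,g(T_2).$

*Proof.* (a) Before $\beta$ is attached, the link has two parts, lying in disjoint balls around $\Delta_1$ and $\Delta_2$. The two circles of $\partial A_i$ bound disjoint disks whose interiors miss $\alpha_i$: the inner subdisk of $\Delta_i$, and a push-off of $\Delta_i$. So the $i$-th part is $T_i^\flat$. We then attach $\beta$ with $k$ full twists.

(b) If $T_1=\mathbf 1$, the first part bounds the disk obtained by removing $\alpha_1$ from $A_1$. The union of this disk with the twisted band $\beta$ is an embedded disk whose interior misses the link. Retracting across it leaves $T_2^\flat$. The other case is symmetric.

(c) For a tangle $X$, let $Q(X)$ be the link $\partial\Delta_1\cup\partial\Delta_2$ with $\beta$ carrying $X$. Then $Q(\mathbf 1)=Q$, and $Q(E)$ is a two-component unlink. Hence
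$$P(Q(X))=\varepsilon(X)+f(X)(P_Q-1).$$

The link $L_k(E,E)$ is $Q(\tau^k)\cup U_1\cup U_2$. Each $U_i$ shrinks inside $\Delta_i$ to a small loop around $\beta$. So $L_k(E,E)=Q(X)$, where $X$ is a product of $\tau^k$ and two copies of $H$. By (2), (3) and (5),
$$P(L_k(E,E))=\delta^2+u^k\delta^2(1+z^2)^2(P_Q-1)=\delta^2+(1-\delta^2)\,c\,u^k .$$
This proves (c) for the pair $(E,E)$. By (b), it also holds for $(\mathbf 1,\mathbf 1)$, $(\mathbf 1,E)$ and $(E,\mathbf 1)$. Both sides are bilinear in the skein classes of $T_1$ and $T_2$. ∎

The next lemma is the key step. It multiplies $h$ by an arbitrary power of $u$, at the fixed cost of one factor $c$.

**Lemma 3.2.** *For each admissible $T$ and each $k\in\mathbb Z$, there is an admissible tangle $G_k(T)$ with*
$$h(G_k(T))=c\,u^k\,h(T).$$

*Proof.* In $L_k(T_1,T)$, remove from $S^3$ the interior of the small ball containing $T_1$. What remains is a tangle $G$ in the complementary ball.

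The four endpoints are the corners of a square on the boundary sphere, and they point alternately in and out. The tangles $\mathbf 1$ and $E$ in the removed ball are parallel to the two pairs of opposite sides of this square. Identify the complementary ball with the standard ball, preserving orientation, so that the sides parallel to $\mathbf 1$ become the top and bottom sides. After a half-turn, if necessary, the endpoint orientations are the standard ones. Then
$$G^\flat=L_k(\mathbf 1,T),\qquad \widehat G=L_k(E,T).$$

By Lemma 3.1(b), $G$ is admissible. Computing $P(\widehat G)$ by (1) and by Lemma 3.1(c) gives
$$\delta+(1-\delta^2)\,g(G)=\delta+(1-\delta^2)\,c\,u^k g(T).$$
Take $G_k(T)=G$. ∎

**Proposition 3.3.** *For all $a,b\in\mathbb Z^n$ there is a ribbon knot $K=K(a,b)$ with*
$$P_K=1+\kappa\sum_{j=1}^n c^{\,j}\big(\{a_j\}-\{b_j\}\big).\tag{6}$$
*Its Alexander polynomial is $1$. Suppose $a\neq b$, and let $r$ be the least index with $a_r\ne b_r$. Then $V_K-1$ vanishes to order exactly $2r+2$ at $t=1$, and $K$ is a prime knot with unknotting number one.*

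*Proof.* Define admissible tangles by downward recursion:
$$T_n=\tau^{a_n-b_n},\qquad T_j=\tau^{a_j-b_j}\,G_{b_{j+1}-a_j}(T_{j+1})\quad(1\le j<n).$$
We have $u^{b_j}\{a_j-b_j\}=\{a_j\}-\{b_j\}$. So (4) and Lemma 3.2 give
$$u^{b_j}h(T_j)=\{a_j\}-\{b_j\}+c\,u^{b_{j+1}}h(T_{j+1}),$$
where the last term is absent for $j=n$. Therefore
$$u^{b_1}h(T_1)=\sum_{j=1}^n c^{\,j-1}\big(\{a_j\}-\{b_j\}\big).$$

Let $K=L_{b_1}(\tau,T_1)$. By Lemma 3.1(a), it is a band sum of the two components of an unlink, so it is a ribbon knot. By Lemma 3.1(c),
$$P_K=1+(1-\delta^2)\,c\,u^{b_1}(vz)^2\,h(T_1),$$
which is (6). Since $c$ vanishes at $v=1$, the Conway polynomial $P_K(1,z)$ is $1$.

Under the Jones specialization, $u\mapsto t^2$ and
$$\kappa\mapsto-(t-1)^2(t^2+t+1),\qquad c\mapsto (t-t^{-1})^2(t-1+t^{-1})^2(t+t^{-1}).\tag{7}$$
Both polynomials vanish to order exactly two at $t=1$, where $\{a_r\}-\{b_r\}$ takes the value $a_r-b_r\neq0$. So $V_K-1$ vanishes to order exactly $2r+2$. In particular $K$ is nontrivial.

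One crossing change turns $\tau$ into $\mathbf 1$. It turns $K$ into $L_{b_1}(\mathbf 1,T_1)$, which is the unknot by Lemma 3.1(b). Thus $K$ has unknotting number one. Such knots are prime, by Scharlemann's theorem [Sc]. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $R$ be a finitely generated commutative ring of dimension at most one, and let $x,y\in R$. There is a constant $C$ such that, for all $n\ge1$, the set*
$$S_n=\Big\{\sum_{(i,j)\in J}x^iy^j\ :\ J\subset\{0,\dots,n\}^2\Big\}$$
*has at most $C^n$ elements.*

*Proof.* Take a primary decomposition $0=\bigcap\mathfrak q_i$, with radicals $\mathfrak p_i$. Then $R$ embeds in the finite product of the Artinian local rings $(R/\mathfrak q_i)_{\mathfrak p_i}$. It suffices to bound the image of $S_n$ in one such ring $\mathcal A$.

The residue field $k$ of $\mathcal A$ is the fraction field of a finitely generated domain of dimension at most one. So $k$ is a finite field, a number field, or a function field in one variable over a finite field. If $k$ is finite, then $\mathcal A$ is finite and we are done. In the other two cases we define rings $O_0\subset O$.

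- If $k$ is a number field, put $O_0=\mathbb Z$ and $O=\mathbb Q$.
- If $k$ is a function field of characteristic $p$, choose $e$ with $p^e\mathcal A=0$. Put $O_0=(\mathbb Z/p^e)[\xi]$, and map $\xi$ to an element of $\mathcal A$ whose residue is transcendental over $\mathbb F_p$. Let $O$ be the localization of $O_0$ at $(p)$.

Elements of $\mathcal A$ with nonzero residue are units, so in both cases $\mathcal A$ is an $O$-algebra. It has a finite filtration with quotients isomorphic to $k$, so it is a finitely generated $O$-module.

Choose module generators $e_1=1,e_2,\dots,e_N$. Clearing denominators, choose $D\in O_0$, invertible in $O$, such that multiplication by $Dx$ and by $Dy$ is expressed on these generators by matrices over $O_0$. For $\sigma\in S_n$ we get
$$D^{2n}\sigma=\sum_{(i,j)\in J}D^{2n-i-j}(Dx)^i(Dy)^je_1=\sum_{l=1}^N\gamma_le_l .$$
Each $\gamma_l$ is a sum of at most $(n+1)^2$ entries of products of $2n$ matrices from a fixed finite set.

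In the first case, the $\gamma_l$ are therefore integers of absolute value at most $C_1^n$. In the second, they are polynomials over $\mathbb Z/p^e$ of degree at most $C_1n$. Here $C_1$ does not depend on $n$. Either way there are at most $C^n$ possible tuples $(\gamma_l)$. The tuple determines $\sigma$, because $D$ is a unit. ∎

*Proof of Theorem A.* For $a\in\{0,\dots,n-1\}^n$ put
$$\Phi(a)=\sum_{j=1}^n c^{\,j}\{a_j\}=\sum_{j=1}^n\ \sum_{0\le i<a_j}u^ic^{\,j}.$$
Apply Lemma 4.1 with $x=\varphi(u)$ and $y=\varphi(c)$. The $n^n$ sequences $a$ give at most $C^n$ values $\varphi(\Phi(a))$. So for $n>C$ there are sequences $a\ne b$ with $\varphi(\Phi(a))=\varphi(\Phi(b))$.

Prefix $l\ge0$ zeros to both sequences. Proposition 3.3 gives a knot $K^{(l)}$ with
$$P_{K^{(l)}}=1+\kappa\,c^{\,l}\big(\Phi(a)-\Phi(b)\big),$$
so $\varphi(P_{K^{(l)}})=1$. This knot is prime and ribbon, with unknotting number one and Alexander polynomial $1$. The order of vanishing of $V_{K^{(l)}}-1$ at $t=1$ increases strictly with $l$, so these knots are distinct. ∎

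*Remark.* Corollary B(1) does not need Lemma 4.1. By (7), the Jones specialization of $\Phi(a)$ has all its exponents in $[-5n,7n]$. So it suffices to take $n$ with $n^n>m^{12n+1}$.

## 5. Explicit examples modulo a prime

This section is independent of Sections 2–4. Tangles are now unoriented diagrams with four ends, and we use the Kauffman bracket. Put
$$d=-A^2-A^{-2},\qquad t=A^{-4},\qquad s=-A^4=-t^{-1}.$$

Let $[0]$ consist of two horizontal arcs and $[\infty]$ of two vertical arcs. Record $\langle T\rangle=f\langle[0]\rangle+g\langle[\infty]\rangle$ as the pair $(f,g)$. The horizontal sum $+$ and the vertical sum $*$ satisfy
$$\begin{aligned}(f_1,g_1)+(f_2,g_2)&=(f_1f_2,\ \ f_1g_2+g_1f_2+d\,g_1g_2),\\ (f_1,g_1)*(f_2,g_2)&=(f_1g_2+g_1f_2+d\,f_1f_2,\ \ g_1g_2).\end{aligned}$$
A quarter turn $T\mapsto T^{\rm rot}$ in the plane exchanges $f$ and $g$. Switching all crossings, $T\mapsto\overline T$, replaces $A$ by $A^{-1}$. The numerator closure $N(T)$ has bracket $df+g$. Both $f$ and $\lambda=f+dg$ are multiplicative under horizontal sum.

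Let $[1]$ be the crossing with pair $(A,A^{-1})$. For $k>0$, let $[k]$ be the horizontal sum of $k$ copies of it, and let $[-k]=\overline{[k]}$. Then $\lambda([k])=(-A^{-3})^k$, and $[\pm2]$ has pair $(A^{\pm2},\,1-A^{\mp4})$.

Define an operation that adds six crossings:
$$\mathcal C(T)=\big((T^{\rm rot}+[2])*[-2]\big)+[2].$$

**Lemma 5.1.** *We have $\lambda(\mathcal C(T))=A^{-6}\lambda(T)$ and $g(\mathcal C(T))=A^{-6}(1+s+s^2+s^3)\,g(T)$.*

*Proof.* Let $T$ have pair $(f,g)$, and put $w=A^{-6}f+(1-A^{-4})g$. The three sums give, in turn,
$$\begin{gathered}(A^2g,\ w),\\ \big(A^{-8}f-(A^6+A^{-6})g,\ \ (1-A^4)w\big),\\ \big(A^{-6}f-(A^8+A^{-4})g,\ \ A^{-6}(1-A^4+A^8-A^{12})g\big).\end{gathered}$$
The formula for $g$ follows. Since $d\,A^{-6}(1-A^4+A^8-A^{12})=A^8-A^{-8}$, we also get
$$\lambda(\mathcal C(T))=A^{-6}f-(A^{-4}+A^{-8})g=A^{-6}\lambda(T).\qquad∎$$

*Proof of Theorem C.* Put $x(T)=f/\lambda=1-dg/\lambda$. Then $x([p])=s^p$, and Lemma 5.1 gives
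$$x(\mathcal C(T))-1=(1+s+s^2+s^3)\big(x(T)-1\big).$$
Let $T_p=\mathcal C^p([p])$. This tangle has $7p$ crossings, $\lambda(T_p)=\pm A^{-9p}$, and $x(T_p)=X_p(s)$. In characteristic $p$ we have $s^p-1=(s-1)^p$, so
$$X_p(s)\equiv1+(s^4-1)^p\equiv s^{4p}\pmod p.\tag{8}$$

As in [EF], we cancel the remaining monomial with a mirror image. Define
$$K_p=N\big(T_p+\overline{T_p}+[1]\big),$$
a diagram with $14p+1$ crossings. The tangle $T_p+\overline{T_p}$ has $\lambda=1$ and
$$f=X_p(-t)X_p(-t^{-1}),\qquad g=(1-f)/d .$$
Hence
$$\langle K_p\rangle=-A^3f-A^{-3}g=-A^3\,W(t),\qquad\text{where}\quad W=1+\frac{t^2+t+1}{t+1}(f-1).$$

We have $X_p(-1)=1$, and $f$ is invariant under $t\mapsto t^{-1}$. So $W(1)=1$ and $W'(1)=0$. At $A=1$, the bracket of a link with $\ell$ components has absolute value $2^{\ell-1}$. Therefore $K_p$ is a knot.

Its Jones polynomial is $W$ times a signed monomial. Every knot satisfies $V(1)=1$ and $V'(1)=0$ [Jo], so $V_{K_p}=W$.

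By (8), $f\equiv1\pmod p$. Since $\mathbb F_p[t^{\pm1}]$ is a domain, $W\equiv1\pmod p$. Finally, $X_p$ contains both the terms $-ps$ and $s^{4p}$, so it is not a unit of $\mathbb Z[s^{\pm1}]$. Thus $f\ne1$ and $W\neq1$. ∎

## 6. A knotted rotant of the unknot

We recall the definition from [APR]. Let $B$ be the product of a regular $n$-gon with an interval, and let $\rho$ be its rotation through $2\pi/n$. An *$n$-rotor* is a $\rho$-invariant tangle $\mathcal R\subset B$ with two symmetrically placed ends on each side of the polygon. Let $\mu$ be the half-turn about an axis of symmetry in the plane of the polygon. If $\mathcal R\cup\mathcal S$ is a link, its *rotant* is $\mu\mathcal R\cup\mathcal S$. Applying $\mu$ shows that the rotant is isotopic to $\mathcal R\cup\mu\mathcal S$.

Fix $n\ge6$. Let $p_i$, for $i\in\mathbb Z/n$, be the midpoints of the sides, and choose $\mu$ with $\mu p_i=p_{-i}$. Let $Y$ be the union of the segments (*legs*) from the centre to the $p_i$. Let $Z$ be the union of the outward rays from the $p_i$ to $\infty\in S^3$. A subscript $I\subset\mathbb Z/n$ means that we keep only the legs or rays indexed by $I$.

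Put $\Sigma=\{0,1,3\}$. Its cyclic gaps $1,2,n-3$ are distinct. Hence
$$i+\Sigma\ne\Sigma\ \text{ for } i\neq0,\qquad i+\Sigma\neq-\Sigma\ \text{ for all } i.\tag{9}$$

### Step 1: a knotted theta curve

The construction is in the spirit of Kinoshita's theta curve [Ki] and of simple ribbon fusions [KST].

Let $\theta=Y_\Sigma\cup Z_\Sigma$, a planar theta curve. Call its three legs in $B$ $e_1,e_2,e_3$, with indices modulo $3$. The group of its complement is $\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$, where $x_j$ is a meridian of $e_j$.

Choose three small disjoint disks $D_j\subset\operatorname{int}B\setminus Y$, and let $y_j$ be a meridian of $\partial D_j$. Join $e_j$ to $\partial D_j$ by disjoint thin bands $b_j$ in $B$. Route $b_j$ once around $e_{j-1}$ and once through $D_{j-1}$, with no other intersections with the interiors of the disks, so that it identifies the meridians by
$$y_j=w_jx_jw_j^{-1},\qquad w_j=y_{j-1}x_{j-1}^{-1}.\tag{10}$$
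Call $b_j\cup D_j$ a *finger*. Let $\theta'$ be the theta curve obtained by these three band sums.

**Lemma 6.1.** *If a genus one Seifert surface has spine $\theta'$, then its boundary is knotted.*

*Proof.* We first use Gordon's argument for ribbon concordances [Go]. Three births and three saddles give a concordance from $\theta$ to $\theta'$ that is a product near the vertices. Its exterior is built on the exterior of $\theta$ with three 1-handles and three 2-handles. So it has fundamental group
$$\Gamma=\langle x_j,y_j\mid x_1x_2x_3=1\text{ and the relations (10)}\rangle .$$
Viewed from the other end, it is built with 2-handles and 3-handles. So $G=\pi_1(S^3\setminus\theta')$ surjects onto $\Gamma$. Both groups have abelianization $\mathbb Z^2$, so they have the same characters.

A character $\chi:\Gamma\to\mathbb C^*$ is given by $t_j=\chi(x_j)=\chi(y_j)$, with $t_1t_2t_3=1$. Let $Z^1(\Gamma,\chi)$ be the space of maps $\psi:\Gamma\to\mathbb C$ with $\psi(\gamma\gamma')=\psi(\gamma)+\chi(\gamma)\psi(\gamma')$.

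The values $\psi(x_j)$ contribute two free parameters. Put $\eta_j=\psi(y_j)-\psi(x_j)$. Since $\chi(w_j)=1$ and $\psi(w_j)=\eta_{j-1}$, the relations (10) become
$$\eta_j=(1-t_j)\,\eta_{j-1}.$$
These equations have a nonzero solution wherever
$$\Psi=1-\prod_{j}(1-t_j)=1+\sum_j\big(t_j-t_j^{-1}\big)$$
vanishes. Thus $\dim Z^1(G,\chi)\ge3$ on the curve $\Psi=0$. As a Laurent polynomial in $t_1,t_2$, $\Psi$ has a hexagon as its Newton polygon.

Now suppose that the boundary of the surface is unknotted. A free group of rank two does not embed in $\mathbb Z$, so the surface is compressible by the loop theorem. The exterior of $\theta'$ then has compressible genus two boundary, and hence contains an essential separating disk. Cutting along that disk gives $G=G_1*G_2$, where $G_1$ and $G_2$ are knot groups, possibly infinite cyclic.

It follows that $Z^1(G,\chi)=Z^1(G_1,\chi)\oplus Z^1(G_2,\chi)$. The $i$-th summand has dimension one unless $\chi$ sends the meridian $m_i$ of $G_i$ to a root of the Alexander polynomial of $G_i$. So each irreducible factor of $\Psi$ over $\mathbb C$ is, up to a unit, of the form $m_1-\text{const}$ or $m_2-\text{const}$. The Newton polygon of $\Psi$ is then a parallelogram, possibly degenerate. This is a contradiction. ∎

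### Step 2: the rotor

The union $\mathcal F$ of the three fingers can be placed in an arbitrarily thin neighbourhood of a 1-complex. By general position, we may assume that $\mathcal F$ misses the axis of $\rho$, meets $Y$ only at the feet of its bands, and has pairwise disjoint rotates $\rho^i\mathcal F$.

Perform the band sums along all $3n$ fingers. This turns $Y$ into a $\rho$-invariant star $Y'$ with $n$ legs.

Let $I$ be a three-element subset of $\mathbb Z/n$. The graph $Y'_I$ involves only the fingers attached to legs in $I$. If $i+\Sigma\ne I$, at least one of the three fingers of $\rho^i\mathcal F$ is absent. Its band was the only thing passing through the disk of the preceding finger. So the preceding finger, if present, can be retracted, and then so can the remaining one. By (9),
$$Y'_{-\Sigma}\cup Z_{-\Sigma}\ \text{is isotopic to a planar theta curve},\qquad Y'_\Sigma\cup Z_\Sigma\ \text{is isotopic to }\theta'.\tag{11}$$
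These isotopies are fixed near the vertices.

Thicken $Y'$ to a $\rho$-invariant disk with $n$ narrow arms. Make it horizontal near the centre and near $\partial B$, with the same side facing up at all these places. Let $\mathcal R$ consist of its $n$ boundary arcs that run through the interior of $B$. These arcs miss the axis of $\rho$, so a small equivariant perturbation gives them a regular projection. Then $\mathcal R$ is an $n$-rotor.

### Step 3: proof of Theorem D

Define $\mathcal S$ as follows. For each $i\notin-\Sigma$, join the two ends near $p_i$ by a small cap. Join the remaining six ends by the boundary arcs of a ribbon thickening of $Z_{-\Sigma}$, horizontal near $\infty$, with twisting to be chosen.

The link $\mathcal R\cup\mathcal S$ bounds the union of the two thickened stars. The capped arms have free ends and retract. By (11), what remains is a standard pretzel surface with three twisted bands.

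Choose the twisting in $\mathcal S$ so that these bands have $1$, $-1$ and $1$ half-twists. Then $\mathcal R\cup\mathcal S$ is the pretzel knot of type $(1,-1,1)$, which is the unknot. Each arm in $B$ contributes an even number of half-twists, so each of the three arms outside $B$ has an odd number.

In the same way, $\mathcal R\cup\mu\mathcal S$ bounds a surface with spine $Y'_\Sigma\cup Z_\Sigma$. This surface consists of two disks joined by three bands, each with an odd number of half-twists. It is therefore a genus one Seifert surface. By (11) its spine is isotopic to $\theta'$, so the rotant $\mathcal R\cup\mu\mathcal S$ is knotted by Lemma 6.1. ∎
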